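\documentclass[12pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\addN}{\operatorname{add}(\mathcal N)}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathbb R}
\newcommand{\qu}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\G}{\textup{(G)}}

\title{Multiple gaps and complemented copies of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

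\begin{abstract}
We determine when $c_0$ is complemented in every superspace with quotient $C(2^{\omega_1})$. This happens if and only if, for some $N$, there is no $N$-gap of size $\omega_1$ in $P(\omega)/\mathit{fin}$. If such gaps exist for all $N$, then $c_0$ has a nontrivial twisted sum with $C(K)$ for every compact $K$ of weight $\omega_1$ that is not locally metrizable off a finite set. The last restriction cannot be removed.

We also construct, in ZFC, isometric preduals of $L_1$ of every density whose twisted sums with $c_0$ are all trivial. Thus the problem of Cabello S\'anchez, Castillo, Kalton and Yost, undecidable for $C(K)$ spaces, has a negative answer for Lindenstrauss spaces.
\end{abstract}

\maketitle

\section{Introduction}

Given a Banach space $X$, one writes $\Ext(X,c_0)=0$ if a copy $Y$ of $c_0$ is complemented in a Banach space $Z$ whenever $Z/Y$ is isomorphic to $X$. By Sobczyk's theorem \cite{So} every separable $X$ has this property, and hence so does every $\ell_1$-sum of separable spaces. Cabello S\'anchez, Castillo, Kalton and Yost \cite{CCKY} asked whether $\Ext(C(K),c_0)=0$ forces the compact space $K$ to be metrizable. This is known as the CCKY problem.

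Natural test cases come from compactifications of $\omega$. Drygier and Plebanek \cite{DP} call a compactification $\gamma\omega$ \emph{smooth} if the functions vanishing on the remainder form a complemented subspace of $C(\gamma\omega)$. They found a non-smooth compactification with a separable remainder and, under CH, a smooth one with a nonseparable remainder; CH was later removed in \cite{BI}. If $\Ext(C(K),c_0)=0$, then every compactification with remainder $K$ is smooth.

The CCKY problem is undecidable. Marciszewski and Plebanek \cite{MP} proved that $\Ext(C(2^{\omega_1}),c_0)=0$ under Martin's axiom and the negation of CH, while Avil\'es, Marciszewski and Plebanek \cite{AMP} showed that under CH there are no nonmetrizable examples at all. These results leave open what is really responsible for the answer.

\begin{question}\label{q}
Which combinatorial statement is equivalent to $\Ext(C(2^{\omega_1}),c_0)=0$? Can other compacta, or other spaces resembling $C(K)$, do with less?
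\end{question}

The answer involves the multiple gaps of Avil\'es and Todorcevic \cite{AT}.

\begin{mydef}
Families $\cR_1,\dots,\cR_N$ of subsets of a countable set form a \emph{small $N$-gap} if
\begin{enumerate}[(i)]
\item each $\cR_i$ has at most $\omega_1$ members;
\item $R\cap R'$ is finite whenever $R\in\cR_i$, $R'\in\cR_j$ and $i\ne j$;
\item $B_1\cap\dots\cap B_N\ne\emptyset$ whenever $R\sub^* B_i$ for all $i$ and all $R\in\cR_i$.
\end{enumerate}
We write $\G$ for the statement that small $N$-gaps exist for every $N$.
\end{mydef}

Hausdorff's gap is a small $2$-gap, whereas ${\rm MA}_{\omega_1}$ rules out small $3$-gaps \cite{AT}. Let us call a point of a compact space \emph{singular} if it has no metrizable neighbourhood. We prove the following.

\begin{enumerate}
\item $\Ext(C(2^{\omega_1}),c_0)=0$ if and only if $\G$ fails. Moreover, $2^{\omega_1}$ is a test space: if $\Ext(C(K),c_0)=0$ for even one compact $K$ of weight $\omega_1$ with infinitely many singular points, then the same holds for $2^{\omega_1}$. These conditions are also equivalent to the smoothness of all compactifications of $\omega$ with one specific separable remainder (Theorem \ref{5:2}).
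\item The assumption on singular points is needed. It is consistent with $\G$ that $\Ext(C(K),c_0)=0$ for a compact $K$ of weight $\omega_1$ with one singular point (Theorem \ref{6:1}).
\item In ZFC, for every infinite $\kappa$ there is a space $X$ of density $\kappa$ such that $X^*$ is isometric to an $L_1$-space and $\Ext(X,c_0)=0$. Its dual ball is homeomorphic to $[0,1]^\kappa$ (Theorem \ref{7:1}).
\end{enumerate}

The idea that inseparable families of sets produce uncomplemented copies of $c_0$ is not new. Correa and Tausk \cite{CT} used it for Cantor cubes, and multiple gaps appear in an example in \cite{MP}. In \cite{AMP} it is applied to almost disjoint families and to spaces whose dual balls contain suitably placed one-point compactifications of discrete sets. This gives, for instance, $\Ext(C(2^{\omega_1}),c_0)\neq0$ if there is a set of reals of size $\omega_1$ and full outer measure. Lemma \ref{2:3} below comes from that line of work. What (1) adds is the converse, and the passage to arbitrary compacta, whose dual balls need not contain such sets.

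Our results on $C(K)$ spaces concern weight $\omega_1$, and they do not give an exact criterion for compacta with finitely many singular points. We also do not know whether $\Ext(C(K),c_0)=0$ implies, for $K$ of arbitrary weight, that $K$ is separable.

Section \ref{s2} collects standard facts. In section \ref{s3} we build operators and gaps from towers. Sections \ref{s4} and \ref{s5} contain the two halves of (1). Results (2) and (3) are proved in sections \ref{s6} and \ref{s7}.

\section{Preliminaries}\label{s2}

Banach spaces are real and compact spaces are Hausdorff. We identify $C(K)^*$ with the space $M(K)$ of signed Radon measures. `Almost all' means `all but finitely many', and $\sub^*$, $=^*$ are understood accordingly. For the cardinals $\fb$, $\fp$ and $\addN$ see \cite{Bl}.

If $\Omega$ is a countably infinite set, we identify $\ell_\infty(\Omega)/c_0(\Omega)$ with $C(\Omega^*)$, where $\Omega^*=\beta\Omega\sm\Omega$. The clopen subset of $\Omega^*$ given by $R\sub\Omega$ is $R^*$. A \emph{lifting} of an operator $T\colon X\to C(\Omega^*)$ is a bounded sequence $(\nu_n)_{n\in\Omega}$ in $X^*$ such that $Tx$ is the class of $(\nu_n(x))_n$ for every $x$. The norm of the lifting is $\sup_n\|\nu_n\|$. The following is contained in \cite[Theorems 3.1 and 3.2]{AMP}.

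\begin{thm}\label{2:1}
$\Ext(X,c_0)=0$ if and only if every operator $T\colon X\to C(\omega^*)$ has a lifting. In that case there is a constant $r$ such that every $T$ has a lifting of norm at most $r\|T\|$.
\end{thm}

In particular, the property passes to complemented subspaces. We shall use two classical separation facts.

\begin{lemma}\label{2:2}
\begin{enumerate}[(a)]
\item Pairwise disjoint open $F_\sigma$ sets $W_1,\dots,W_N\sub\Omega^*$ can be enlarged to a clopen partition of $\Omega^*$.
\item Assume $\fb>\omega_1$. Let $\cR,\cR'\sub P(\Omega)$, where $|\cR|\le\omega$, $|\cR'|\le\omega_1$ and $R\cap R'$ is finite for all $R\in\cR$, $R'\in\cR'$. Then some set almost contains every member of $\cR$ and is almost disjoint from every member of $\cR'$.
\end{enumerate}
\end{lemma}

Gaps enter through the next estimate.

\begin{lemma}\label{2:3}
Let $\cR_1,\dots,\cR_N$ be a small $N$-gap on $\Omega$ and let $V_1,\dots,V_N$ be pairwise disjoint open subsets of $K$. Suppose that $\nu_n\in M(K)$ and $\liminf_{n\in R}|\nu_n|(V_i)\ge1$ for every $i$ and every infinite $R\in\cR_i$. Then $\sup_n\|\nu_n\|\ge N/2$.
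\end{lemma}

\begin{proof}
The set $B_i=\{n: |\nu_n|(V_i)>1/2\}$ almost contains every member of $\cR_i$. Hence some $n$ lies in all the sets $B_i$.
\end{proof}

Note that the assumption on $R\in\cR_i$ holds if $\nu_n$ converges $weak^*$ along $R$ to a measure $\mu$ with $|\mu|(V_i)=1$.

\section{Towers}\label{s3}

By a \emph{tower} we mean a $\sub^*$-increasing sequence $(U_\alpha)_{\alpha<\omega_1}$ of subsets of $\Omega$ with $U_0=\emptyset$. The first lemma is a recursion in the style of Hausdorff.

\begin{lemma}\label{3:1}
For every tower there are functions $e_\alpha\colon\Omega\to[0,\alpha]$, $\alpha<\omega_1$, such that $\{e_\alpha<\alpha\}=^*U_\alpha$ and $\min(e_\alpha,\beta)=^*e_\beta$ for $\beta<\alpha$.
\end{lemma}

\begin{proof}
Put $e_0=0$. Let $e_{\alpha+1}(n)=\alpha+1$ if $e_\alpha(n)=\alpha$ and $n\notin U_{\alpha+1}$, and let $e_{\alpha+1}(n)=e_\alpha(n)$ otherwise.

For a limit $\alpha$ choose $0=\alpha_0<\alpha_1<\dots$ converging to $\alpha$ and write $\Omega=\{w_0,w_1,\dots\}$. Starting from $d_0=e_0$, we find $d_j\colon\Omega\to[0,\alpha_j]$ such that $d_j=^*e_{\alpha_j}$,
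\[\min(d_{j+1},\alpha_j)=d_j,\qquad \{d_{j+1}<\alpha_{j+1}\}\sub U_\alpha,\]
and $d_{j+1}(w_j)<\alpha_{j+1}$ if $w_j\in U_\alpha$. Indeed, $e_{\alpha_{j+1}}$ violates the requirements on $d_{j+1}$ at finitely many points $n$. At such a point use the value $d_j(n)$ if $n\in U_\alpha$, and $\alpha_{j+1}$ otherwise. Now $e_\alpha=\sup_j d_j$ satisfies $\min(e_\alpha,\alpha_j)=d_j$ and $\{e_\alpha<\alpha\}=U_\alpha$.
\end{proof}

\begin{lemma}\label{3:2}
Let $(U_\alpha)$ be a tower on $\Omega$ and let $\mu_{\gamma,n}\in X^*$, for $\gamma<\omega_1$ and $n\in\Omega$, have norm at most one. Suppose that for every $x\in X$ there is $\alpha<\omega_1$ such that $\mu_{\gamma,n}(x)=0$ for all $\gamma\ge\alpha$ and all $n$. Then there is an operator $T\colon X\to C(\Omega^*)$ with $\|T\|\le1$ such that for every $x$:
\begin{enumerate}[(a)]
\item on $(U_{\gamma+1}\sm U_\gamma)^*$ the function $Tx$ agrees with the class of $(\mu_{\gamma,n}(x))_n$;
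\item $Tx=0$ on $R^*$ whenever $R\cap U_\beta$ is finite for all $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\alpha$ as in the assumption and let $Tx$ be the class of the sequence $n\mapsto\mu_{e_\alpha(n),n}(x)$. If $\alpha'>\alpha$, then $\min(e_{\alpha'},\alpha)=^*e_\alpha$, so $\alpha'$ gives the same class. Hence $T$ is well defined and linear. For $\alpha>\gamma$ we have $e_\alpha=\gamma$ almost everywhere on $U_{\gamma+1}\sm U_\gamma$, which gives (a). Since $e_\alpha=\alpha$ almost everywhere off $U_\alpha$, we get (b).
\end{proof}

We now describe an $N$-dimensional version of Rothberger's gap. Assume $\fb=\omega_1$ and fix an unbounded, $\le^*$-increasing sequence $(g_\alpha)_{\alpha<\omega_1}$ of strictly increasing functions in $\omega^\omega$. Define strictly increasing functions $f_\alpha$ by
\[f_0(n)=n,\qquad f_{\alpha+1}(n)=g_\alpha(f_\alpha(n+1)),\]
taking a $\le^*$-upper bound at limit steps. For every nondecreasing $g$ and all sufficiently large $\alpha$,
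\begin{equation}\label{hit}
g(f_\alpha(n))\le f_{\alpha+1}(n)\quad\text{for infinitely many } n.
\end{equation}
Indeed, for large $\alpha$ we have $g(k)\le g_\alpha(k)$ for infinitely many $k$, and the inequality holds when $f_\alpha(n)\le k<f_\alpha(n+1)$ for such a $k$.

Let $\Omega_N$ be the set of integer sequences $\bar n=(n_0,\dots,n_{N+1})$ with $0=n_0<n_1<\dots<n_{N+1}$. For $1\le j\le N$ the sets
\[U^j_\alpha=\{\bar n\in\Omega_N: n_{N+1}\le f_\alpha(n_j)\}\]
form a tower; put $D^j_\alpha=U^j_{\alpha+1}\sm U^j_\alpha$. A \emph{block} of \emph{level} $i\le N$ and \emph{rank} $\alpha_i$ is a set
\[R(s;\alpha_i,\dots,\alpha_N)=\{\bar n:(n_0,\dots,n_{i-1})=s\}\cap D^i_{\alpha_i}\cap\dots\cap D^N_{\alpha_N},\]
where $\alpha_i\ge\dots\ge\alpha_N$. On such a block $n_{i-1}$ is constant, while $n_i$ tends to infinity, that is, takes each value finitely often. Only countably many blocks have rank below a given $\alpha<\omega_1$.

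\begin{lemma}\label{3:3}
If $\fb=\omega_1$, then the blocks, divided according to their levels, form a small $N$-gap. In particular, $\fb=\omega_1$ implies $\G$.
\end{lemma}

\begin{proof}
If $i<j$, then $n_i$ tends to infinity on a block of level $i$ and is constant on a block of level $j$. So the two blocks are almost disjoint.

Let $B_i$ almost contain all blocks of level $i$. By downward induction on $i$ we choose $\alpha_i\ge\dots\ge\alpha_N$ so that
\[Z_s=R(s;\alpha_i,\dots,\alpha_N)\cap B_i\cap\dots\cap B_N\]
is infinite for every initial segment $s=(n_0,\dots,n_{i-1})$. For $i=N+1$ we take as $Z_s$ the set of all extensions of $s$.

Suppose that $Z_t$ is infinite for every $t=(n_0,\dots,n_i)$. There is a nondecreasing $g$ such that, whenever $n_i\le k$, the set $Z_t$ has an element with $k<n_{N+1}\le g(k)$. Take $\alpha_i$, not smaller than the ordinals already chosen, which satisfies \eqref{hit}. If $s=(n_0,\dots,n_{i-1})$ and $n>n_{i-1}$ is as in \eqref{hit}, then $Z_{s^\frown n}$ meets $D^i_{\alpha_i}$; use $k=f_{\alpha_i}(n)$. Hence $R(s;\alpha_i,\dots,\alpha_N)$ has infinitely many points in $B_{i+1}\cap\dots\cap B_N$, and almost all of them lie in $B_i$. For $i=1$ we get $\bigcap_iB_i\neq\emptyset$.
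\end{proof}

\section{Without gaps}\label{s4}

Throughout this section we assume that \emph{there is no small $N$-gap}. By Lemma \ref{3:3} we then have $\fb>\omega_1$.

\begin{thm}\label{4:1}
Every operator $T\colon C(2^{\omega_1})\to C(\omega^*)$ has a lifting of norm at most $2^N\|T\|$.
\end{thm}

The main tool is a selection lemma. Given pairwise disjoint finite sets $I_n$, $n\in\omega$, call a set \emph{large} if it meets almost all of them.

\begin{lemma}\label{4:2}
Let $\cU$ be a family of at most $\omega_1$ sets whose finite intersections are large. Then there is a set $S$ such that $|S\cap I_n|<N$ for every $n$, and $S\cap U$ is large for every $U\in\cU$.
\end{lemma}

\begin{proof}
We may assume that $\cU=\{U_\alpha:\alpha<\omega_1\}$ consists of subsets of $\bigcup_nI_n$ and is closed under finite intersections.

We first find a $\sub^*$-decreasing sequence of sets $V_\alpha\sub^*U_\alpha$ such that $V_\alpha\cap U$ is large for every $U\in\cU$. At step $\alpha$, list $U_\alpha$ and the sets $V_\beta$, $\beta<\alpha$, as $Z_0,Z_1,\dots$. For $U\in\cU$ choose $g_U(l)$ so that $U\cap Z_0\cap\dots\cap Z_l$ meets $I_n$ for all $n\ge g_U(l)$. Let $g$ be strictly increasing and eventually above every $g_U$. Define $V_\alpha$ to agree with $Z_0\cap\dots\cap Z_l$ on $I_n$ for $g(l)\le n<g(l+1)$.

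Let $\Omega$ be the set of tuples $(n,E_1,\dots,E_N)$, where the $E_i$ are subsets of $I_n$ that are pairwise incomparable under inclusion. Put
\[A^i_\alpha=\{(n,E_1,\dots,E_N)\in\Omega: E_i=V_\alpha\cap I_n\}.\]
The sets $V_\alpha\cap I_n$ and $V_\beta\cap I_n$ are comparable for almost all $n$, so $A^i_\alpha\cap A^j_\beta$ is finite for $i\ne j$. As these sets do not form a gap, there are $B_1,\dots,B_N$ with empty intersection such that $A^i_\alpha\sub^*B_i$ for all $i$ and $\alpha$.

Let $\cS_n$ consist of those nonempty $E\sub I_n$ for which, for every $i$, all tuples $(n,E_1,\dots,E_N)\in\Omega$ with $E_i=E$ belong to $B_i$. For each $\alpha$ we have $V_\alpha\cap I_n\in\cS_n$ for almost all $n$. On the other hand, $N$ pairwise incomparable members of $\cS_n$ would give a point of $\bigcap_iB_i$. By Dilworth's theorem \cite{Dil}, $\cS_n$ is a union of fewer than $N$ chains. Form $S\cap I_n$ by choosing a point from the smallest member of each chain. Then $S$ meets every member of $\cS_n$, so $S\cap V_\alpha$ is large.
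\end{proof}

\begin{cor}\label{4:3}
$\fp>\omega_1$ and $\addN>\omega_1$.
\end{cor}

\begin{proof}
Let $\cU$ be a family of $\omega_1$ infinite subsets of $\omega$, closed under finite intersections. Since $\fb>\omega_1$, we can split $\omega$ into finite intervals $I_n$ so that all members of $\cU$ are large. Take $S$ from Lemma \ref{4:2} and choose $U_0\in\cU$ for which $r=\liminf_n|S\cap U_0\cap I_n|$ is least; note that $1\le r<N$. Let $Z$ be the union of those sets $S\cap U_0\cap I_n$ that have exactly $r$ elements. It is infinite. For $U\in\cU$ we have $|S\cap U_0\cap U\cap I_n|\ge r$ for almost all $n$, so $Z\sub^*U$. Thus $\fp>\omega_1$.

Now let $h_\alpha\in\omega^\omega$, $\alpha<\omega_1$. After finite modifications these functions are bounded by a single $g$. Apply Lemma \ref{4:2} to
\[I_n=\{(n,H):H\sub[0,g(n)],\ |H|\le n+1\},\qquad U_\alpha=\{(n,H):h_\alpha(n)\in H\}.\]
We obtain sets $H_n$ of size at most $N(n+1)$ such that, for each $\alpha$, $h_\alpha(n)\in H_n$ for almost all $n$. By Bartoszy\'nski's characterization of $\addN$ (see \cite[Section 5]{Bl}), this localization property gives $\addN>\omega_1$.
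\end{proof}

\begin{proof}[Proof of Theorem \ref{4:1}]
We write Cantor cubes as $\{-1,1\}^\Gamma$. For a finite $u\sub\Gamma$ let $w_u(x)=\prod_{\alpha\in u}x_\alpha$, and for a finite $F\sub\Gamma$ let $Y_F$ be the span of $\{w_u:u\sub F\}$.

Suppose $\|T\|=1$. Choose rational sequences $t_u$ representing $Tw_u$. The formula $\vf_n(w_u)=t_u(n)$ defines a linear, possibly unbounded, functional on the span of the $w_u$. Since $Y_F$ is finite-dimensional, $\|\vf_n|Y_F\|\le2$ for almost all $n$.
\medskip

\noindent{\sc Claim.} There are finite sets $G_n$, maps $\rho_n\colon\omega_1\to G_n$ and functionals $\psi_n$ on $C(\{-1,1\}^{G_n})$ such that for every finite $F\sub\omega_1$ and almost all $n$, the map $\rho_n$ is injective on $F$ and $\psi_n(w_{\rho_n[u]})=t_u(n)$ for all $u\sub F$.
\medskip

Fix distinct $z_\alpha\in2^\omega$ and put $\pi_l(\alpha)=z_\alpha|l$. A \emph{table} is a pair $(l,\tau)$, where $l\in\omega$ and $\tau\colon P(2^l)\times l\to\qu$. Say that it is correct for $F$ if $\pi_l$ is injective on $F$ and $\tau(\pi_l[u],n)=t_u(n)$ for all $u\sub F$ and $n<l$. There are countably many tables. Each $F$ has correct tables with arbitrarily large $l$, and correctness passes to subsets of $F$. As $\fp>\omega_1$, there are tables $(l_j,\tau_j)$ with $l_0<l_1<\dots$ such that almost all of them are correct for any given $F$. For $n\in\omega$ take the least $j$ with $n<l_j$, and put $G_n=2^{l_j}$, $\rho_n=\pi_{l_j}$ and $\psi_n(w_v)=\tau_j(v,n)$. This proves the Claim.
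\medskip

Now let
\[I_n=\{(n,H):H\sub G_n,\ \|\psi_n|Y_H\|\le2\},\qquad U_F=\{(n,H):\rho_n[F]\sub H\}.\]
By the Claim, $\|\psi_n|Y_{\rho_n[F]}\|=\|\vf_n|Y_F\|\le 2$ for almost all $n$. So the sets $U_F$ are large, and they are closed under finite intersections. Lemma \ref{4:2} gives families $\cH_n$ of fewer than $N$ sets $H$ with $(n,H)\in I_n$ such that, for every $F$ and almost all $n$, the set $\rho_n[F]$ lies in a member of $\cH_n$.

Let $E_H$ be the conditional expectation onto $Y_H$. It has norm one, fixes $w_v$ for $v\sub H$ and annihilates the other $w_v$. Put
\[\theta_n=\psi_n\circ\Big({\rm Id}-\prod_{H\in\cH_n}({\rm Id}-E_H)\Big).\]
Expanding the product, we get fewer than $2^{N-1}$ terms $\pm\psi_n\circ E_{H'}$, with each $H'$ contained in a member of $\cH_n$. Hence $\|\theta_n\|\le2^N$. Moreover, $\theta_n(w_v)=\psi_n(w_v)$ whenever $v$ lies in a member of $\cH_n$.

Let $\nu_n$ be the image of the measure $\theta_n$ under the map $y\mapsto y\circ\rho_n$ from $\{-1,1\}^{G_n}$ to $\{-1,1\}^{\omega_1}$. For every $u$ and almost all $n$,
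\[\nu_n(w_u)=\theta_n(w_{\rho_n[u]})=\psi_n(w_{\rho_n[u]})=t_u(n).\]
The functions $w_u$ span a dense subspace, so $(\nu_n)_n$ is a lifting of $T$.
\end{proof}

\section{With gaps}\label{s5}

\begin{thm}\label{5:1}
Assume $\G$. If, for every $N$, the compact space $K$ contains $N$ pairwise disjoint closed subspaces of weight $\omega_1$, then $\Ext(C(K),c_0)\ne0$.
\end{thm}

\begin{proof}
Fix $N$ and such subspaces $L_1,\dots,L_N$. Write $X=C(L_1\cup\dots\cup L_N)$ as an increasing union of separable closed subspaces $X_\alpha$, $\alpha<\omega_1$. The restrictions to $L_i$ of the elements of $X_\gamma$ form a separable subspace of the nonseparable space $C(L_i)$. Apply the Josefson--Nissenzweig theorem \cite[Chapter XII]{Di} to the quotient by its closure. We obtain norm-one measures $\mu^i_{\gamma,m}\in M(L_i)$ that annihilate $X_\gamma$ and converge $weak^*$ to $0$ as $m\to\infty$.

We shall find a small $N$-gap $\cR_1,\dots,\cR_N$ on some $\Omega$ and an operator $T\colon X\to C(\Omega^*)$ with $\|T\|\le1$ such that
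\begin{enumerate}[$(*)$]
\item for every $R\in\cR_i$ there is a norm-one $\mu\in M(L_i)$ with $Tx=\mu(x)$ on $R^*$ for all $x\in X$.
\end{enumerate}
This suffices. Indeed, compose $T$ with the restriction map $C(K)\to X$. Any lifting of the composition converges to $\mu$ along $R$ if $R$ is infinite. So Lemma \ref{2:3}, applied to disjoint open neighbourhoods of the $L_i$, shows that the lifting has norm at least $N/2$. As $N$ is arbitrary, Theorem \ref{2:1} applies.
\medskip

\noindent{\sc Case 1:} $\fb>\omega_1$.
\medskip

Take a small $N$-gap $\{A^i_\alpha:\alpha<\omega_1\}$, $i\le N$, on $\omega$. We first turn it into an almost disjoint one. Choose distinct $r_\alpha\in[0,1]$, let $\Omega$ be the set of tuples $(n,j_1,\dots,j_N)$ of natural numbers with all $j_i\le n$, and put
\[R^i_\alpha=\{(n,j_1,\dots,j_N)\in\Omega: n\in A^i_\alpha,\ j_i=\lfloor r_\alpha n\rfloor\}.\]
Sets with different indices $(i,\alpha)$ are almost disjoint. Suppose that $R^i_\alpha\sub^*B_i'$ for all $i$ and $\alpha$. Let $B_i$ be the set of $n$ for which there is $j\le n$ such that $B'_i$ contains all tuples $(n,j_1,\dots,j_N)$ with $j_i=j$. Then $A^i_\alpha\sub^*B_i$, so some $n$ belongs to all $B_i$. The corresponding values of $j$ form a tuple in $\bigcap_iB'_i$. Thus the families $\cR_i=\{R^i_\alpha:\alpha<\omega_1\}$ form a gap.

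Enumerate the sets $R^i_\alpha$ as $R_\gamma$, $\gamma<\omega_1$, using each pair $(i,\alpha)$ once, and let $i(\gamma)$ be the corresponding upper index. By Lemma \ref{2:2}(b) we can recursively choose a tower $(U_\alpha)$ such that $R_\gamma\sub^*U_\alpha$ for $\gamma<\alpha$, and $R_\gamma\cap U_\alpha$ is finite for $\gamma\ge\alpha$. Then $R_\gamma\sub^*U_{\gamma+1}\sm U_\gamma$. Lemma \ref{3:2} with $\mu_{\gamma,n}=\mu^{i(\gamma)}_{\gamma,0}$ gives the required $T$.
\medskip

\noindent{\sc Case 2:} $\fb=\omega_1$.
\medskip

We use the gap of blocks on $\Omega=\Omega_N$ from Lemma \ref{3:3}. For $j\le N$ let $T_j$ be the operator given by Lemma \ref{3:2} for the tower $(U^j_\alpha)$ and the functionals $\mu_{\gamma,\bar n}=\mu^j_{\gamma,n_{j-1}}$. Consider a block $R=R(s;\alpha_i,\dots,\alpha_N)$ and $x\in X$. On $R^*$ we have:
\begin{enumerate}[---]
\item $T_ix=\mu^i_{\alpha_i,m}(x)$, where $m$ is the last term of $s$;
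\item $T_jx=0$ for $j>i$, because $R\sub D^j_{\alpha_j}$ and $n_{j-1}\ge n_i$ tends to infinity on $R$;
\item $T_jx=0$ for $j<i$, because $n_j$ is constant on $R$, so that $R\cap U^j_\beta$ is finite for every $\beta$.
\end{enumerate}
The sum of the $T_j$ satisfies $(*)$, but its norm may be as large as $N$. We glue the operators instead.

Let $O_\alpha$ be the set of $q\in\Omega^*$ such that $T_jx(q)\ne0$ for some $j$ and some $x\in X_\alpha$. These sets are open, $F_\sigma$ and increasing. By the list above, $R^*\cap O_\alpha=\emptyset$ for every block $R$ of rank at least $\alpha$. We construct continuous functions $\sigma_\alpha\colon\Omega^*\to\{1,\dots,N\}$ such that
\begin{enumerate}[(a)]
\item $\sigma_\alpha=\sigma_\beta$ on $O_\beta$ for $\beta<\alpha$;
\item $\sigma_\alpha=i$ on $R^*$ for every block $R$ of level $i$ and rank less than $\alpha$.
\end{enumerate}
At step $\alpha$, these conditions prescribe values on countably many open $F_\sigma$ sets. The prescriptions do not conflict. For two sets $O_\beta$ this follows from (a) at earlier steps, and blocks of different levels are almost disjoint. Given a block $R$ and $\beta<\alpha$, either the rank of $R$ is less than $\beta$ and (b) holds for $\sigma_\beta$, or $R^*\cap O_\beta=\emptyset$. So $\sigma_\alpha$ exists by Lemma \ref{2:2}(a).

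For $x\in X_\alpha$ put $Tx(q)=T_{\sigma_\alpha(q)}x(q)$. All the functions $T_jx$ vanish off $O_\alpha$, so by (a) this does not depend on $\alpha$. Hence $T$ is linear and $\|T\|\le1$. By (b), $Tx=T_ix$ on $R^*$ for every block $R$ of level $i$, which gives $(*)$.
\end{proof}

To bring in compactifications, consider countably many copies of $2^{\omega_1}$ glued at one point:
\[W=\{x\in2^{\omega\times\omega_1}: \text{if } x(i,\alpha)=x(j,\beta)=1 \text{ then } i=j\}.\]
This is a separable compact space of weight $\omega_1$.

\begin{thm}\label{5:2}
The following are equivalent:
\begin{enumerate}[(i)]
\item for some $N$ there is no small $N$-gap;
\item $\Ext(C(2^{\omega_1}),c_0)=0$;
\item $\Ext(C(K),c_0)=0$ for some compact $K$ of weight $\omega_1$ with infinitely many singular points;
\item every compactification of $\omega$ with remainder $W$ is smooth.
\end{enumerate}
\end{thm}

\begin{proof}
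$(i)\Rightarrow(ii)$ follows from Theorems \ref{4:1} and \ref{2:1}, and $(ii)\Rightarrow(iii)$ is clear. For $(iii)\Rightarrow(i)$, apply Theorem \ref{5:1} to disjoint closed neighbourhoods of singular points.

$(ii)\Rightarrow(iv)$. We have $C(W)\simeq\er\oplus c_0(Y)$, where $Y$ is the hyperplane of functions in $C(2^{\omega_1})$ vanishing at $0$. The space $c_0(Y)$ is complemented in $C((\omega+1)\times2^{\omega_1})$, and $(\omega+1)\times2^{\omega_1}$ is a retract of $2^\omega\times2^{\omega_1}\cong2^{\omega_1}$. Hence $\Ext(C(W),c_0)=0$.

$(iv)\Rightarrow(i)$. Assume $\G$. Split $\omega$ into sets $J_N$ of size $N$, and a countable set $\Omega$ into infinite sets $\Delta_0,\Delta_1,\dots$. For $N\ge1$ take a small $N$-gap $\{A^i_\alpha:\alpha<\omega_1\}$, $i\in J_N$, on $\Delta_N$. Define $h\colon\Omega\to2^{\omega\times\omega_1}$ as follows. On $\Delta_0$ let $h$ list a countable dense subset of $W$, each point infinitely often. For $n\notin\Delta_0$ put $h(n)(i,\alpha)=1$ exactly when $n\in A^i_\alpha$.

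For $i\neq j$, only finitely many $n$ satisfy $h(n)(i,\alpha)=h(n)(j,\beta)=1$. So the set of cluster points of $h$ is $W$. The closure of the graph of $h$ in $(\Omega\cup\{\infty\})\times2^{\omega\times\omega_1}$ is therefore a compactification of $\Omega$ with remainder $W$.

If it were smooth, then by \cite[Corollary 2.3]{DP} there would be a bounded sequence $\nu_n\in M(W)$ with $\nu_n-\delta_n\to0$ in the $weak^*$ topology. Testing on the coordinate $(i,\alpha)$, we get $\liminf_{n\in A^i_\alpha}|\nu_n|(V_i)\ge1$ for infinite $A^i_\alpha$, where
\[V_i=\{x\in W: x(i,\alpha)=1\text{ for some }\alpha\}.\]
These sets are open and pairwise disjoint, so Lemma \ref{2:3} gives $\sup_n\|\nu_n\|\ge N/2$ for every $N$, a contradiction.
\end{proof}

Combining this with Corollary \ref{4:3}, we obtain the following.

\begin{cor}\label{5:3}
Suppose that $\addN=\omega_1$ or $\fp=\omega_1$. Then $\Ext(C(K),c_0)\neq0$ for every compact $K$ of weight $\omega_1$ with infinitely many singular points, and $\omega$ has a non-smooth compactification whose remainder is separable and of weight $\omega_1$.
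\end{cor}

Martin's axiom for $\sigma$-centred posets is consistent with $\addN=\omega_1<\mathfrak c$. So it cannot replace Martin's axiom in the theorem of \cite{MP} on $2^{\omega_1}$.

\section{One singular point}\label{s6}

Let $\cA=\{A_\alpha:\alpha<\omega_1\}$ be an almost disjoint family of infinite subsets of $\omega$, and let $K_\cA$ be the Stone space of the algebra generated by $\cA$ and the finite sets. This compactification of $\omega$ has weight $\omega_1$. Its only singular point is the ultrafilter $\infty$ that contains no finite set and no $A_\alpha$.

\begin{thm}\label{6:1}
It is consistent that $\G$ holds and $\Ext(C(K_\cA),c_0)=0$ for some $\cA$. In such a model $\Ext(C(K),c_0)\ne0$ for $K=2^{\omega_1}$ and for $K=K_\cA\times K_\cA$.
\end{thm}

The idea is to make $\cA$ so far from being separated that it can imitate any gap. Say that pairwise disjoint finite sets $u_1,\dots,u_N\sub\omega_1$, with union $u$, are \emph{$l$-mixed} if for every $v\sub u$ with at most one point in each $u_j$ there is $k\ge l$ such that
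\[\{\alpha\in u:k\in A_\alpha\}=v.\]
This property is preserved when the $u_j$ are replaced by subsets.

A poset is \emph{good} if, for all $N,l\in\omega$, all conditions $p_\xi$ and all pairwise disjoint finite sets $u_\xi\sub\omega_1$, $\xi<\omega_1$, there are distinct $\xi_1,\dots,\xi_N$ such that the $p_{\xi_j}$ have a common extension and the $u_{\xi_j}$ are $l$-mixed. Good posets are ccc. We call $\cA$ \emph{rich} if the trivial poset is good.

\begin{lemma}\label{6:2}
\begin{enumerate}[(a)]
\item A ccc poset of size $\omega_1$ adds a rich family.
\item A good poset forces that $\cA$ is rich.
\item If $\cA$ is rich, then finite support iterations of good posets are good.
\item If there is a rich family, then $\G$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a remark. Let $\dot u_\xi$ be names, in a ccc poset, for pairwise disjoint finite subsets of $\omega_1$. Below any given condition choose $p_\xi$ forcing $\dot u_\xi=u_\xi$. By ccc, each ordinal belongs to only countably many $u_\xi$. So we can pass to an uncountable set of indices on which the $u_\xi$ are pairwise disjoint. This gives (b) at once.

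For (a) we use Hechler's poset. Conditions are functions $p\colon F_p\times m_p\to2$, where $F_p\sub\omega_1$ is finite and $m_p\in\omega$. A condition $q\supseteq p$ extends $p$ if for each $k\in[m_p,m_q)$ at most one $\alpha\in F_p$ has $q(\alpha,k)=1$. This poset is ccc, and the rows of the generic function form an almost disjoint family. Take $p_\xi$ and $u_\xi\sub F_{p_\xi}$ as in the remark. We may assume that $m_{p_\xi}$ is constant, that the $F_{p_\xi}$ form a $\Delta$-system whose root misses all $u_\xi$, and that the conditions agree on the root. Take the union of $N$ of them. For every set $v$ as in the definition add a new column $k\ge l$ with ones exactly on $v$, filling skipped columns with zeros. Each $F_{p_\xi}$ has at most one point in $v$, so we get a common extension forcing that the sets are $l$-mixed.

For (c), consider first $\bP*\dot{\mathbb Q}$ and conditions $(p_\xi,\dot q_\xi)$. Since $\bP$ is ccc, some generic filter contains $p_\xi$ for uncountably many $\xi$. Apply the goodness of $\mathbb Q$ to these indices in the extension. At a limit stage, make the supports a $\Delta$-system and apply the inductive hypothesis to an initial segment of the iteration containing the root.

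For (d), split $\omega_1$ into uncountable sets $\Gamma_1,\dots,\Gamma_N$ and suppose that $A_\alpha\sub^*B_i$ for $\alpha\in\Gamma_i$. There are $l$ and uncountably many pairwise disjoint sets $u_\xi$, each with one point in every $\Gamma_i$, such that $A_\alpha\sm l\sub B_i$ for $\alpha\in u_\xi\cap\Gamma_i$. Take $N$ of them that are $l$-mixed, and let $v$ pick the point of $u_{\xi_i}\cap\Gamma_i$ for each $i$. The corresponding $k$ lies in every $B_i$.
\end{proof}

\begin{lemma}\label{6:3}
Let $\cA$ be rich. Suppose that $t_\alpha\in\qu^\omega$, $\alpha<\omega_1$, satisfy
\begin{equation}\label{ad}
\limsup_n\sum_{\alpha\in F}|t_\alpha(n)|\le1\quad\text{for every finite }F\sub\omega_1.
\end{equation}
Then a good poset of size $\omega_1$ adds finitely supported measures $\nu_n$ on $\omega$, of norm at most $6$, such that for every $\alpha$ and $k$ we have $\nu_n(A_\alpha)=t_\alpha(n)$ and $\nu_n(\{k\})=0$ for almost all $n$.
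\end{lemma}

\begin{proof}
A condition is a tuple $p=(F,m,l,(\nu_n)_{n<m})$, where $F\sub\omega_1$ is finite, $m,l\in\omega$, the $\nu_n$ are finitely supported rational measures of norm at most $6$, and
\[\sum_{\alpha\in F}|t_\alpha(n)|\le2\quad\text{for all } n\ge m.\]
An extension of $p$ may increase $F$, $m$ and $l$, and it keeps the old measures. Every new measure $\nu_n$ must be supported in $[l,\infty)$ and satisfy $\nu_n(A_\alpha)=t_\alpha(n)$ for $\alpha\in F$, where $F$ and $l$ are those of $p$.

Each $\alpha\in F$ has arbitrarily large \emph{private} points, that is, points of $A_\alpha$ lying in no other $A_\beta$ with $\beta\in F$. Using them we can increase $m$ at will, with new measures of norm at most $2$. By \eqref{ad} we can then add any ordinal to $F$. Thus a generic filter gives the required sequence.

To check goodness, let $p_\xi$, $u_\xi$, $N$ and $l_0$ be given. We may assume that the conditions share $m$, $l$ and $(\nu_n)_{n<m}$, and that the sets $F_\xi$ form a $\Delta$-system with root $F_*$. We may also assume that the sets $u'_\xi=u_\xi\cup(F_\xi\sm F_*)$ are pairwise disjoint and miss $F_*$. Thinning out once more, fix $l'\ge\max(l,l_0)$ such that $A_\alpha\cap A_\beta\sub l'$ for all $\alpha\in F_*$, all $\xi$ and all $\beta\in u'_\xi$. By richness, some $u'_{\xi_1},\dots,u'_{\xi_N}$ are $l'$-mixed. Let $k(v)\ge l'$ be the witness for a set $v$. If $v\ne\emptyset$, then $k(v)\notin A_\alpha$ for $\alpha\in F_*$.

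Put $F=\bigcup_jF_{\xi_j}$ and fix $n\ge m$. Choose a random set $v$ by taking, independently for each $j$, at most one element of $F_{\xi_j}\sm F_*$, where $\alpha$ is taken with probability $t_\alpha(n)^+/2$. The measure
\[\lambda^+=2\sum_{v\ne\emptyset}{\rm Prob}(v)\,\delta_{k(v)}\]
has norm at most $2$. It gives $A_\alpha$ the value $t_\alpha(n)^+$ for $\alpha\in F\sm F_*$, and the value $0$ for $\alpha\in F_*$. Define $\lambda^-$ in the same way from the negative parts, and put
\[\nu_n=\lambda^+-\lambda^-+\sum_{\alpha\in F_*}t_\alpha(n)\,\delta_{k_\alpha},\]
where $k_\alpha\ge l$ is a private point of $\alpha$ with respect to $F$. Then $\|\nu_n\|\le6$ and $\nu_n(A_\alpha)=t_\alpha(n)$ for all $\alpha\in F$. By \eqref{ad}, for large $m'$ the tuple $(F,m',l,(\nu_n)_{n<m'})$ is a condition, and it extends all $p_{\xi_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{6:1}]
Start with GCH and add a rich family $\cA$. Then iterate the posets of Lemma \ref{6:3} with finite support, $\omega_2$ times. By Lemma \ref{6:2}, $\cA$ is rich at every stage, and $\G$ holds at the end. The usual bookkeeping ensures that every family $(t_\alpha)$ of the final model satisfying \eqref{ad} has been treated.

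Work in the final model and let $T\colon C(K_\cA)\to C(\omega^*)$ be an operator. Its restriction to the natural copy of $c_0$ has a lifting by Sobczyk's theorem, and we extend the functionals of that lifting to $C(K_\cA)$ by the Hahn--Banach theorem. Subtracting the operator they define, and rescaling, we may assume that $T$ vanishes on $c_0$ and $\|T\|\le1$.

Let $t_\alpha\in\qu^\omega$ represent $T\chi_{A_\alpha}$. A finite sum $\sum_{\alpha\in F}\pm\chi_{A_\alpha}$ has norm at most one modulo $c_0$, so \eqref{ad} holds. Take the corresponding measures $\nu_n$, and add bounded multiples of $\delta_\infty$ so that $(\nu_n(1))_n$ represents $T1$. The resulting sequence represents $T$ on $c_0$, on every $\chi_{A_\alpha}$ and on $1$. These span a dense subspace, so $T$ has a lifting. The last assertion of the theorem follows from Theorem \ref{5:2}.
\end{proof}

\section{Preduals of $L_1$}\label{s7}

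The obstruction in Lemma \ref{2:3} rests on disjoint open subsets of $K$. We now show that it disappears in the class of Lindenstrauss spaces, that is, spaces whose duals are isometric to $L_1$-spaces. By \cite[Theorem 6.1]{Li}, $X$ is such a space if and only if every finite family of pairwise intersecting closed balls in $X$ has a common point.

The construction adds these common points freely, one at a time. It belongs to the tradition of push-out iterations, see \cite{BP} and \cite{AB}. The point here is that each step involves only finitely many inequalities. For comparison, the dual ball of a nonseparable $C(K)$ is never a Dugundji space, so in particular it is never a Tychonoff cube \cite[Section 6]{MP}.

\begin{thm}\label{7:1}
For every infinite cardinal $\kappa$ there is a Lindenstrauss space $X$ of density $\kappa$ whose dual ball, in the $weak^*$ topology, is homeomorphic to $[0,1]^\kappa$. For all compact spaces $L\sub K$, every operator $X\to C(L)$ lifts with the same norm through the restriction map $C(K)\to C(L)$. In particular, $\Ext(X,c_0)=0$.
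\end{thm}

\begin{proof}
Let $E$ be a real vector space with basis $(x_\alpha)_{\alpha<\kappa}$, and let $E_\alpha$ be the span of $\{x_\beta:\beta<\alpha\}$. We identify linear functionals on $E_\alpha$ with points of $\er^\alpha$. A \emph{datum} is a nonempty finite set of pairs $(a,r)$, where $a$ is a rational combination of the $x_\alpha$ and $r>0$ is rational. List the data as $(d_\alpha)_{\alpha<\kappa}$ so that each one occurs unboundedly often.

By recursion we define data $C_\alpha$ with vectors in $E_\alpha$, and put
\[l_\alpha(\vf)=\max_{(a,r)\in C_\alpha}(\vf(a)-r),\qquad u_\alpha(\vf)=\min_{(a,r)\in C_\alpha}(\vf(a)+r).\]
Once $C_\beta$ is known for all $\beta<\alpha$, let
\[B_\alpha=\{\vf\in\er^\alpha: l_\beta(\vf)\le\vf(x_\beta)\le u_\beta(\vf)\text{ for all }\beta<\alpha\}.\]
This set is compact, convex and symmetric. For $a\in E_\alpha$ put $\|a\|=\sup_{\vf\in B_\alpha}|\vf(a)|$. Let $C_\alpha=d_\alpha$ if the vectors of $d_\alpha$ lie in $E_\alpha$ and
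\[\|a-a'\|<r+r'\quad\text{for all }(a,r),(a',r')\in d_\alpha.\]
Otherwise let $C_\alpha=\{(0,1)\}$. In both cases $l_\alpha<u_\alpha$ on $B_\alpha$.

It follows that every point of $B_\alpha$ extends to a point of $B=B_\kappa$, so the definitions of $\|\cdot\|$ at different stages agree. Since $u_\alpha(0)>0$, some $\vf\in B$ vanishes on $E_\alpha$ but not at $x_\alpha$. Hence $\|\cdot\|$ is a norm on $E$. Let $X$ be the completion. By the bipolar theorem $B$ is the dual ball of $X$, and its product topology is the $weak^*$ topology.

The map $h\colon B\to[0,1]^\kappa$ given by
\[h(\vf)(\alpha)=\frac{\vf(x_\alpha)-l_\alpha(\vf)}{u_\alpha(\vf)-l_\alpha(\vf)}\]
is continuous. It is a bijection, since $l_\alpha$ and $u_\alpha$ depend only on coordinates below $\alpha$, so that $\vf$ is recovered from $h(\vf)$ by recursion. Thus $B\cong[0,1]^\kappa$, and $X$ has density $\kappa$. Operators $X\to C(L)$ of norm at most one correspond to continuous maps $L\to B$, and these extend to $K$ by Tietze's theorem. Taking $K=\beta\omega$ and $L=\omega^*$, we get $\Ext(X,c_0)=0$.

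It remains to consider finitely many pairwise intersecting closed balls in $X$, with centres $a_i$ and radii $r_i$. By construction $\|x_\alpha-a\|\le r$ for $(a,r)\in C_\alpha$. Approximating the centres and slightly enlarging the radii, we obtain a datum which is used at some step. So for every $\eps>0$ there is $y$ with $\|y-a_i\|\le r_i+\eps$ for all $i$.

Suppose that $y_k$ works for $\eps=2^{-k}$. The ball with centre $y_k$ and radius $2^{-k}$ meets all the given balls. Adding it to the family, we find $y_{k+1}$ that works for $2^{-k-1}$ and satisfies $\|y_{k+1}-y_k\|\le2^{1-k}$. The limit of the $y_k$ lies in all the balls.
\end{proof}

Finally, these spaces are not obtained from the obvious examples.

\begin{cor}\label{7:2}
If $\kappa$ is uncountable, then $X$ does not embed into any $\ell_1$-sum of separable spaces, and its dual ball contains no affine copy of $[0,1]^{\omega_1}$.
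\end{cor}

\begin{proof}
Every operator $S\colon X\to\ell_1(\Gamma)$ has separable range. Indeed, $X^*$ contains no copy of $c_0$, so $S^*\colon\ell_\infty(\Gamma)\to X^*$ is weakly compact by Pe{\l}czy\'nski's theorem. Then $S$ is weakly compact, and hence compact by the Schur property.

If $X$ were a subspace of an $\ell_1$-sum of separable spaces, uncountably many coordinate projections would be nonzero on $X$. Composing them with suitable norm-one functionals, we would get an operator into some $\ell_1(\Gamma)$ with nonseparable range.

If $j\colon[-1,1]^{\omega_1}\to B$ were an affine embedding, then $x\mapsto\langle j(\cdot)-j(0),x\rangle$ would map $X$ into the space of continuous affine functions on the cube that vanish at $0$. This space is $\ell_1(\omega_1)$. The range would separate the points of the cube, so it would be nonseparable.
\end{proof}

In particular, for every uncountable $\kappa$ there is a compact convex absolute retract of weight $\kappa$ that contains no affine copy of $[0,1]^\kappa$. This gives a negative answer to \cite[Problem 6.2]{BRZ}.

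\end{document}
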